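\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}

\title{Below all subsets for three colors, but not for many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $S$ of vertices of a graph $G$ is {\em $k$-colorable} if $G[S]$ has a proper coloring with $k$ colors.
It is a {\em maximal $k$-colorable set} if, in addition, no proper superset of $S$ is $k$-colorable.
For $k=1$ and $k=2$, a graph on $n$ vertices is known to have $\Oh(c^n)$ such sets for some $c<2$.
We prove that this remains true for $k=3$.
We also prove that it fails for some constant number of colors: for every sufficiently large fixed $k$, the largest possible number of maximal $k$-colorable sets is $\Theta(2^n/\sqrt n)$, which is the order of the largest antichain of subsets.
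\end{abstract}

\section{Introduction}

Many questions about exact algorithms lead to counting the maximal vertex sets that have some hereditary property.
These sets form an antichain, so by Sperner's theorem~\cite{Sperner} a graph on $n$ vertices has at most $\binom{n}{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$ of them, whatever the property is.
For natural properties one expects far fewer, namely $\Oh(c^n)$ for some $c<2$.
Proving such a bound is often the first step towards an algorithm that beats exhaustive search.

The classic example is coloring. Let $f_k(n)$ be the largest number of maximal $k$-colorable sets in a graph on $n$ vertices.
Moon and Moser~\cite{MM} proved that $f_1(n)\leq 3^{n/3}$, a bound that underlies the coloring algorithms of Lawler~\cite{Lawler} and Byskov~\cite{Byskov}.
For two colors, Byskov, Madsen and Skjernaa~\cite{BMS} placed $f_2(n)$ between $\Omega(105^{n/10})$ and $\Oh(12^{n/4})$.
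Byskov and Eppstein lowered the base of the upper bound to $1.7724$ (see~\cite[Lemma 3.7]{BHKK}), and $K_4$-free graphs were recently studied in~\cite{HPR}.
For every $k$, Fomin et al.~\cite{FGLS} obtained the bound $(2-\frac{1}{k+1})^n\cdot n^{\Oh(1)}$ in {\em perfect} graphs.
Disjoint copies of $K_{2k}$ have $\binom{2k}{k}^{n/2k}$ maximal $k$-colorable sets, which is again exponentially less than $2^n$.
All this suggests that for every fixed $k$ there is $c_k<2$ with $f_k(n)=\Oh(c_k^n)$.
To the best of our knowledge, this was open for each $k\geq 3$.

The difficulty is that $3$-colorability is a global property.
A vertex may be impossible to add to a set because of an obstruction of unbounded size, and local branching rules do not see such obstructions.
Lokshtanov, Pilipczuk and Saurabh~\cite{LPS} overcame a similar difficulty for minimal connected dominating sets.
They showed that every graph is either robustly dense, or has many vertices of small degree once a few vertices are removed.
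In the first case a random set almost surely gives most vertices many neighbors, and in the second there are many disjoint local constraints.
We apply their idea to colorings.

\subparagraph*{Our results.} The first open case has a positive answer.

\begin{theorem}\label{thm:three}
There is a constant $\eps>0$ such that $f_3(n)=\Oh(2^{(1-\eps)n})$.
\end{theorem}

The general question has a negative answer, and Sperner's bound cannot be improved by more than a constant factor.

\begin{theorem}\label{thm:many}
There is a constant $k_0$ such that $f_k(n)=\Theta(2^n/\sqrt n)$ for every fixed $k\geq k_0$.
\end{theorem}

We have not optimized the constants: our $\eps$ is tiny and our $k_0$ is huge.
The cases $4\leq k<k_0$ remain open.
Theorem~\ref{thm:three} is a counting statement, and we do not claim a listing algorithm.

For Theorem~\ref{thm:three} we follow the case distinction of~\cite{LPS}.
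In a robustly dense graph, all but exponentially few sets $S$ have a small subset that dominates almost everything.
Guessing the colors of this subset leaves at most two colors for almost every vertex, and then the bound of Moon and Moser suffices.
Shrinking lists by sampling in this way was used by Zamir~\cite{Zamir} in algorithms for $5$- and $6$-coloring.
In the sparse case we guess the colors of a few vertices and find many disjoint neighborhoods, each with a forbidden pattern.

The argument for the sparse case works for any number of colors.
A graph witnessing Theorem~\ref{thm:many} must therefore escape it for every choice of the degree threshold, and this dictates its shape.
We build a graph in which every coloring of a set $S$ carries out a computation that, roughly, counts the vertices missing from $S$.
The computation is performed by vertices that may themselves be missing, so it fails in a constant fraction of places.
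A sparser and more reliable layer of vertices inspects these places and counts them directly, a still sparser layer corrects that one, and so on.
Hierarchical error correction of this kind is borrowed from the work of G\'acs~\cite{Gacs} on reliable cellular automata, which goes back to a problem of von Neumann~\cite{vN}.

\section{Preliminaries}

All graphs are finite and simple.
The {\em closed neighborhood} of a vertex consists of the vertex and its neighbors.
If every vertex $v$ has a {\em list} $L(v)$ of colors, then a set $S$ is {\em $L$-colorable} if $G[S]$ has a proper coloring in which each vertex receives a color from its list.
Maximality is always with respect to inclusion.
We use the standard estimates $\sum_{i\leq 0.4n}\binom ni\leq 1.961^n$ and $\sum_{i\leq\alpha n}\binom ni\leq (e/\alpha)^{\alpha n}$ for $0<\alpha\leq 1$, together with two well-known results.

\begin{theorem}[\cite{MM}]\label{thm:mm}
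A graph on $n$ vertices has at most $3^{n/3}$ maximal independent sets.
\end{theorem}

\begin{theorem}[Bounded differences~\cite{McD}]\label{thm:mcd}
Let $X$ be a function of $n$ independent random bits such that flipping one bit changes $X$ by at most $c$.
Then for $t>0$, each of the events $X\geq E[X]+t$ and $X\leq E[X]-t$ has probability at most $\exp(-2t^2/(c^2n))$.
\end{theorem}

The edges of $K_{m,m}$ split into $m$ perfect matchings, and this gives the following fact.

\begin{lemma}\label{lem:matching}
Suppose that at most $m$ vertices are to receive distinct colors from a set of $m$ colors, and that fewer than $m$ pairs (vertex, color) are forbidden. Then the colors can be assigned.
\end{lemma}

Finally, we formalize guessing. A {\em trace} is a pair $(Z,\sigma)$ with $Z\subseteq V(G)$ and $\sigma\colon Z\to\{0,1,2,3\}$.
A set $S$ {\em has this trace} if $\sigma^{-1}(0)=Z\setminus S$ and some proper $3$-coloring of $G[S]$ agrees with $\sigma$ on $S\cap Z$.
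For $v\notin Z$, let $L_\sigma(v)$ consist of those colors from $\{1,2,3\}$ that $\sigma$ gives to no neighbor of $v$.

\begin{lemma}\label{lem:trace}
If a maximal $3$-colorable set $S$ has trace $(Z,\sigma)$, then $S\setminus Z$ is a maximal $L_\sigma$-colorable set of $G-Z$.
\end{lemma}
\begin{proof}
The coloring that agrees with $\sigma$ shows that $S\setminus Z$ is $L_\sigma$-colorable.
Any $L_\sigma$-coloring of a larger set, combined with $\sigma$, would be a proper $3$-coloring of a proper superset of $S$.
\end{proof}

\section{Case distinction for three colors}

Our starting point is the following dichotomy, which is Lemma 4 in the arXiv version of~\cite{LPS}.

\begin{lemma}[\cite{LPS}]\label{lem:dichotomy}
Let $1\leq\ell\leq h$ be integers and let $0\leq\delta\leq 1$. Every graph $G$ on $n$ vertices has one of the following:
\begin{enumerate}
\item a spanning subgraph $G'$ of maximum degree at most $h$, in which fewer than $\delta n$ vertices have degree less than $\ell$;
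\item disjoint vertex sets $Y$ and $H$ with $|Y|\geq\delta n$ and $|H|\leq\frac{2\ell}{h}n$, such that every vertex of $Y$ has fewer than $\ell$ neighbors outside $H$.
\end{enumerate}
\end{lemma}

We use it with
\[
\ell=10^5,\qquad \delta=\tfrac1{8000},\qquad h=16000\,\ell\beta^{\ell},\qquad\text{where }\beta=1+\ell\, 2^{\ell+1}.
\]
Thus $2\ell/h=\delta\beta^{-\ell}$. The two outcomes are treated in Sections~\ref{sec:dense} and~\ref{sec:sparse}, respectively.

\begin{lemma}\label{lem:dense}
In the first outcome, $G$ has at most $3\cdot 1.98^n+2^n\exp\left(-\frac{n}{10^7h^2}\right)$ maximal $3$-colorable sets.
\end{lemma}

\begin{lemma}\label{lem:sparse}
In the second outcome, $G$ has at most $2^{(1-\delta\beta^{-\ell})n}$ maximal $3$-colorable sets.
\end{lemma}

Theorem~\ref{thm:three} is immediate from these two lemmas.

\section{Dense graphs and short lists}\label{sec:dense}

We first bound the number of maximal sets when every vertex has lost a color.

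\begin{lemma}\label{lem:twolists}
Let $G$ have at most $n$ vertices, and let every list $L(v)$ be a subset of $\{1,2,3\}$ of size at most $2$.
Then $G$ has at most $3\cdot 1.961^n$ maximal $L$-colorable sets.
\end{lemma}
\begin{proof}
At most $1.961^n$ sets have size at most $0.4n$, so consider a maximal $L$-colorable set $S$ with $|S|>0.4n$.
Given an $L$-coloring of $S$ and one of the two orders $1,2,3$ and $3,2,1$, call a vertex of $S$ {\em early} if it has the first color of its list.
Choose the coloring and the order so that the number of early vertices is as large as possible.
In any fixed coloring each vertex is early for at least one order, so this number is at least $0.2n$.
At the cost of a factor $2$ in the count, assume that the order is $1,2,3$.

Let $I_1,I_2,I_3$ be the color classes and put $W_c=\{v\colon c\in L(v)\}\setminus\bigcup_{c'<c}I_{c'}$.
We claim that $I_c$ is a maximal independent set of $G[W_c]$.
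Suppose that some $v\in W_c\setminus I_c$ has no neighbor in $I_c$.
If $v\notin S$, then $v$ can be added to $S$ with color $c$.
Otherwise $v$ has a color $c'>c$, so $L(v)=\{c,c'\}$, and recoloring $v$ with $c$ creates one more early vertex.
Both are contradictions.

Each vertex lies in at most two of the sets $W_c$, and an early vertex lies in only one. Hence $|W_1|+|W_2|+|W_3|\leq 1.8n$.
Now choose $I_1$, $I_2$, $I_3$ in turn, each uniformly at random among the maximal independent sets of the corresponding graph $G[W_c]$.
By Theorem~\ref{thm:mm}, the triple that came from $S$ is obtained with probability at least $3^{-0.6n}$.
So there are at most $3^{0.6n}\leq 1.961^n$ such triples for each order.
\end{proof}

It remains to show that almost every set has a small trace that produces such lists.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Call a vertex {\em weak} for $S$ if it has fewer than $0.4\ell=40000$ neighbors in $S$ in the graph $G'$.
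Let $S$ be a uniformly random subset of $V(G)$.
By Theorem~\ref{thm:mcd}, applied to $\ell$ of its neighbors, a vertex of degree at least $\ell$ in $G'$ is weak with probability at most $e^{-0.02\ell}\leq\delta$.
The expected number of weak vertices is therefore at most $2\delta n=n/4000$.
Adding or removing one vertex of $S$ changes the number of weak vertices by at most $h$.
By Theorem~\ref{thm:mcd} again, at most $2^n\exp(-n/(10^7h^2))$ sets $S$ have $n/2000$ or more weak vertices.

Now let $S$ be a maximal $3$-colorable set with fewer than $n/2000$ weak vertices.
Form $X\subseteq S$ by taking each vertex independently with probability $1/4000$, and let $Z$ consist of $X$ and all vertices with no neighbor in $X$.
A vertex that is not weak has no neighbor in $X$ with probability at most $e^{-10}<1/4000$.
Thus $E[|Z|]\leq n/1000$, and we fix an outcome with $|Z|\leq n/1000$.
Let $(Z,\sigma)$ be a trace of $S$.
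Every vertex outside $Z$ has a neighbor in $X\subseteq S\cap Z$, so all lists $L_\sigma(v)$ have size at most $2$.

There are at most $(4000e)^{n/1000}\leq 1.0094^n$ traces with $|Z|\leq n/1000$.
By Lemmas~\ref{lem:trace} and~\ref{lem:twolists}, each trace whose lists have size at most $2$ belongs to at most $3\cdot 1.961^n$ maximal $3$-colorable sets.
Since $1.0094\cdot 1.961<1.98$, the lemma follows.
\end{proof}

\section{Many vertices of small degree}\label{sec:sparse}

The neighborhoods of the vertices of $Y$ may overlap heavily even outside $H$.
We first enlarge $H$ until many of them become disjoint. Put $x_j=\delta\beta^{j-\ell}n$.

\begin{lemma}\label{lem:packing}
There are an index $j\geq 0$, a set $Z$ with $|Z|\leq x_j$, and at least $2^{\ell+1}x_j$ vertices outside $Z$ whose closed neighborhoods in $G-Z$ are pairwise disjoint and have size at most $\ell$.
\end{lemma}
\begin{proof}
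We construct sets $Z_0\subseteq Z_1\subseteq\ldots$ such that $|Z_j|\leq x_j$ and every vertex of $Y\setminus Z_j$ has at most $\ell-1-j$ neighbors outside $Z_j$.
We can take $Z_0=H$.
Given $Z_j$, choose a maximal subset of $Y\setminus Z_j$ whose closed neighborhoods in $G-Z_j$ are pairwise disjoint.
If it has at least $2^{\ell+1}x_j$ vertices, we are done.
Otherwise, obtain $Z_{j+1}$ by adding all these neighborhoods to $Z_j$.
Then $|Z_{j+1}|\leq(1+\ell 2^{\ell+1})x_j=x_{j+1}$, and by maximality every vertex of $Y\setminus Z_{j+1}$ has a neighbor in $Z_{j+1}\setminus Z_j$.

If we reach $j=\ell-1$, then all vertices of $Y\setminus Z_j$ are isolated in $G-Z_j$.
There are at least $\delta n-x_j=(\beta-1)x_j\geq 2^{\ell+1}x_j$ of them, so the process stops.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Take $j$ and $Z$ from Lemma~\ref{lem:packing}, fix a trace $(Z,\sigma)$, and let $S$ be a maximal $3$-colorable set with this trace.
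Consider one of the vertices $v$ provided by the lemma, and let $N$ be its closed neighborhood in $G-Z$.
If $L_\sigma(v)$ is empty, then $v\notin S$.
If it is nonempty, then $S\cap N\neq\emptyset$ by Lemma~\ref{lem:trace}.
In both cases the trace excludes at least one of the at most $2^\ell$ possibilities for $S\cap N$.
The sets $N$ are disjoint, so summing over the $4^{|Z|}$ traces gives at most
\[
4^{|Z|}\cdot 2^{n-|Z|}\cdot(1-2^{-\ell})^{2^{\ell+1}x_j}\leq 2^{n+x_j}e^{-2x_j}\leq 2^{n-x_0}
\]
maximal $3$-colorable sets.
\end{proof}

\section{Computing with unreliable vertices}\label{sec:compute}

We turn to Theorem~\ref{thm:many}, which we derive from its version for lists.

\begin{lemma}\label{lem:lists}
There are constants $k_0$ and $b$ such that for every large $n$ there is a graph on $n'$ vertices, where $n-b<n'\leq n$, with lists $L(v)\subseteq\{1,\ldots,k_0\}$, that has at least $2^{n'}/(10\sqrt n)$ maximal $L$-colorable sets.
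\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:many} assuming Lemma~\ref{lem:lists}]
The upper bound is Sperner's theorem.
For the lower bound, apply the lemma with $n-k$ in place of $n$.
Add a clique $K=\{u_1,\ldots,u_k\}$, and join an old vertex $v$ to $u_c$ whenever $c\notin L(v)$.
Then $S\cup K$ is $k$-colorable if and only if $S$ is $L$-colorable, so maximal $L$-colorable sets give distinct maximal $k$-colorable sets.
Finally, add fewer than $b$ isolated vertices to reach exactly $n$ vertices.
\end{proof}

This section describes the components of the graph from Lemma~\ref{lem:lists}.
We assemble them in Section~\ref{sec:hierarchy} and count the maximal sets in Section~\ref{sec:count}.
Let $q$ be a sufficiently large even constant, and put
\[
R=q^3,\qquad w=q^2,\qquad z=(R-w)/2.
\]
From now on, the constants in the $\Oh$-notation are absolute, and the $o$-notation refers to $q\to\infty$.

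\subparagraph*{Pods.}
There are $k_0=3R/2$ colors, divided into three {\em classes} $C_1,C_2,C_3$ of size $R/2$.
The vertex set is partitioned into cliques of size $R$, called {\em pods}.
Each pod has a {\em type} $t\in\{1,2,3\}$, and its {\em palette} consists of the $R$ colors outside $C_t$.
The palette contains two disjoint distinguished subsets: a {\em window} of size $w$ and a {\em reserve} of size $z$.
The list of a vertex is the palette of its pod, unless the vertex belongs to an atom.

\subparagraph*{Atoms and gates.}
An {\em atom} is a set of $11$ vertices of one pod that share a short list, consisting of $10$ {\em neutral} colors and between one and three {\em signal} colors.
We require the following.
\begin{enumerate}[(R1)]
\item Atoms are pairwise disjoint, and a pod contains at most $R/200$ of them.
The list of an atom is contained in the palette of its pod, and is disjoint from the window, the reserve, and the lists of the other atoms of that pod.
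\end{enumerate}
A {\em gate} is a collection of atoms with the same neutral colors and the same signal colors.
It is {\em alive} for a set $S$ if at least one of its atoms is contained in $S$.
Such an atom is a clique on $11$ vertices, so every coloring of $S$ uses a signal color on it.

\subparagraph*{Formulas.}
A {\em formula} is a CNF formula in which each clause involves at most three variables, once each, and each variable occurs in $\Oh(1)$ clauses.
A Boolean circuit of size $g$, with some wires required to be $1$, translates in the standard way into a formula of size $\Oh(g)$: use a variable for every wire and chains of copies for fan-out.
The satisfying assignments are exactly the correct computations that meet the requirements.

We represent a formula by one gate for each variable and one gate for each clause.
The gate of a variable $x$ has two signal colors $x^0$ and $x^1$.
The gate of a clause has one signal color for each literal, namely $x^0$ for the literal $x$ and $x^1$ for the literal $\neg x$.
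All vertices in the gate of a clause are made adjacent to all vertices in the gates of its variables.
The {\em own colors} of a gate are its neutral colors and, for a variable gate, also its signal colors.
\begin{enumerate}[(R1)]\setcounter{enumi}{1}
\item For every clause, the own colors of its gate and of the gates of its variables are pairwise distinct.
\end{enumerate}

\subparagraph*{Blockers.}
Some variables are {\em blockers}.
A blocker $x$ comes with a type $t$, a set of {\em targets} lying in pods of type $t$, and a prescribed color $c\notin C_t$.
All vertices in its gate are made adjacent to all its targets.
\begin{enumerate}[(R1)]\setcounter{enumi}{2}
\item For such a blocker, $x^1=c$ and all its other own colors lie in $C_t$.
The own colors of all other gates lie in $C_1$. No clause contains two blockers.
\end{enumerate}
Thus $c$ is the only color that the gate of a blocker can share with a target.
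Also, the list of any gate meets at most two classes, so it is contained in the palette of some type.
The graph has no edges besides those described so far.

There are two kinds of blockers.
The targets of a {\em wide} blocker form whole pods, each of which has the blocker's color in its window or reserve.
The remaining blockers are {\em narrow}.
Given values of the variables, a blocker is {\em on} if its value is $1$.
A color is {\em shut} in a pod if a wide blocker of this color is on and targets the pod.
Given also a set $S$, a {\em hit} is a pair $(v,c)$ such that $v\in S$ is a target of a narrow blocker of color $c$ that is on.

The next two lemmas translate between colorings and assignments.

\begin{lemma}\label{lem:read}
Fix an $L$-coloring of a set $S$. One can give values to the variables with alive gates so that:
\begin{enumerate}[(a)]
\item if $x$ has value $a$, then the color $x^a$ is used on the gate of $x$;
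\item a clause is satisfied whenever its gate and the gates of its variables are alive;
\item if a blocker is on, then its color is used on none of its targets.
\end{enumerate}
\end{lemma}
\begin{proof}
For each alive gate choose a signal color that is used on it. For variable gates this defines values satisfying (a), and (c) follows by adjacency.
In (b), the color chosen for the clause corresponds to a literal, say $x$, and then it equals $x^0$.
By adjacency $x^0$ is not used on the gate of $x$, so $x$ has value $1$. The literal $\neg x$ is symmetric.
\end{proof}

\begin{lemma}\label{lem:write}
Let $S$ be a set of vertices, and fix an assignment that satisfies all clauses.
Suppose that in every pod $Q$ at most $|Q\setminus S|$ colors are shut and there are at most $10$ hits.
Then $S$ has an $L$-coloring in which the gate of a variable $x$ with value $a$ does not use the color $x^{1-a}$.
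\end{lemma}
\begin{proof}
Select the signal color $x^a$ for a variable $x$ with value $a$, and the signal color of a true literal for each clause.
We color each pod $Q$ separately, avoiding the hits and the shut colors.
Each atom is colored with its $10$ neutral colors and its selected signal color, which is possible by Lemma~\ref{lem:matching}.
By (R1), different atoms of $Q$ use different colors, none of them shut.

Let $m$ be the number of colors in the palette that are neither shut nor used on a vertex of $S$ in an atom of $Q$.
At least $|Q\cap S|$ colors are not shut, so at most $m$ vertices of $Q\cap S$ are still uncolored.
Moreover, $m\geq R-z-w-11R/200>10$. Hence Lemma~\ref{lem:matching} completes the coloring of $Q\cap S$.

It remains to check the edges added for clauses and blockers.
By (R2), the gates of a clause and of one of its variables share a single color.
The clause uses it only if the corresponding literal is true, and the variable uses it only if this literal is false.
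The gate of a blocker shares at most its prescribed color with a target. It uses this color only if it is on, and then the target avoids the color.
\end{proof}

\section{A hierarchy of blocks}\label{sec:hierarchy}

We now define {\em blocks} of levels $i=1,2,\ldots$. A block of level $i$ is a union of pods with $b_i$ vertices in total.
It has its own formula, whose gates consist of $\lceil 20\cdot 2^{11}\ln b_i\rceil$ atoms each, all lying inside the block.
Some variables of the formula encode in binary a number called the {\em output}.
We write $M_i$ for the largest number that these variables can encode.

Let $B$ be a block and let $T\subseteq B$; we think of $T$ as the set of missing vertices.
We say that $B$ is {\em dead} if some gate of its own formula is not alive for $B\setminus T$.
The {\em potential} of $T$ is
\[
\Phi_B(T)=|T|+\sum_{B'}M_{\mathrm{level}(B')},
\]
where $B'$ ranges over the dead blocks contained in $B$, including $B$ itself.
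A dead block stays dead when $T$ grows, so $\Phi_B$ is {\em strictly increasing} with respect to inclusion.
The purpose of the formula of $B$ is to certify $\Phi_B(T)$.
The second term gives a reward for pointing out a dead block, and this reward is at least anything the block could falsely report.

\subparagraph*{Level one.}
A block of level $1$ consists of $R$ pods of each type, so $b_1=3R^2$.
Order each palette cyclically, and use its $R$ intervals of length $w$ as the windows of the $R$ pods of that type.
The block has the following wide blockers.
\begin{itemize}
\item For each pod and each color $c$ in its window, a blocker of color $c$ targets this pod.
\item For each type $t$ and each color $c\notin C_t$, a blocker of color $c$ targets those pods of type $t$ in the block that have $c$ in the reserve.
\end{itemize}
The formula requires all blockers of the second kind to have a common value $y$.
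Its output is $3Rz\cdot y$ plus the number of blockers of the first kind that are on.
In other words, the output is the total number of shut colors over the pods of the block.
This takes $\Oh(Rw\log R)$ gates.
The formula does not depend on the reserves, which we choose only after all atoms have been placed.

\subparagraph*{Higher levels.}
Choose a prime $p$ with $11Rb_i\leq p\leq 22Rb_i$.
A block of level $i+1$ consists of $p^2$ copies of the block of level $i$, called its {\em children} and indexed by the points of the affine plane $\mathbb F_p^2$.
Since $b_i\leq p\leq b_i^2$, we have
\begin{equation}\label{eq:growth}
b_i^3\leq b_{i+1}\leq b_i^5 .
\end{equation}
The vertices of each child are identified with a common set of $b_i$ {\em positions}.
The types of pods and the atoms of levels up to $i$ are laid out identically in all children.
Hence the children have the same potential function $\Phi$ on sets of positions.

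To each pair $(u,c)$, where $u$ is a position and $c$ is a color in the palette at $u$, assign $11$ directions of the plane, using no direction twice.
This is possible because $p\geq 11Rb_i$.
For every line in one of these directions we create a narrow blocker of color $c$.
It targets the vertex at position $u$ in each child on the line, and we call it a {\em $(u,c)$-blocker}.

The formula describes a circuit with the following inputs: the outputs of the children, the values of the new blockers, ten distinct children $j_1,\ldots,j_{10}$ said to be {\em audited}, and ten sets of positions $T_1,\ldots,T_{10}$.
It checks that
\begin{quote}
$(\ast)$\quad for every $a\leq 10$, every $u\in T_a$ and every color $c$ in the palette at $u$, some $(u,c)$-blocker whose line passes through $j_a$ is on.
\end{quote}
Its output is $\Phi(T_1)+\dots+\Phi(T_{10})$ plus the sum of the outputs of the children that are not audited.

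At all levels, a blocker or an output variable of a child enters the formula only through two clauses that equate it with a fresh variable. The circuit reads this fresh copy.

We next fix the lengths of the outputs.
Let $M_1$ be the least number of the form $2^r-1$ that is at least $b_1$, and let $W_1=b_1+M_1$.
Let $M_{i+1}$ be the least number of this form that is at least $p^2W_i$, and let $W_{i+1}=p^2W_i+M_{i+1}$.
By induction, $W_i$ bounds both the output and the potential at level $i$, so no output overflows. Moreover,
\begin{equation}\label{eq:range}
M_i\leq W_i\leq 3^ib_i\leq b_i^2 .
\end{equation}
In particular, all numbers handled at level $i+1$ have $\Oh(\log p)$ bits.
Condition $(\ast)$ is checked by selecting, for each audited child and each of at most $p$ directions, one of $p$ blockers.
The function $\Phi$ has a circuit of size $\Oh(b_i\log b_i)$, because atoms are disjoint.
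The final sum has $p^2$ terms. So the formula of level $i+1$ needs $\Oh(p^2\log p)$ gates.

We still have to find colors and room for all these gates.

\begin{lemma}\label{lem:install}
The colors and atoms can be chosen, level by level, so that (R1)--(R3) hold.
Moreover, a block with $N$ pods then contains $o(NR)$ atoms, and each color lies in the lists of $o(N)$ of them, uniformly over all levels.
\end{lemma}
\begin{proof}
Consider the formula of one block.
The colors fixed in advance are the prescribed colors of blockers and the own colors of the output variables of children.
No new clause contains two variables of these kinds, so they do not violate (R2).
Choose the other own colors one at a time from the class required by (R3).
Condition (R2) excludes $\Oh(1)$ colors each time, and among the remaining ones we take a color chosen least often so far in this formula.

At level $1$ we have $N=3R$. We make $\Oh(Rw\log R)$ choices, each among $R/2-\Oh(1)$ candidates, so each color is chosen $\Oh(w\log R)$ times.
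It is also prescribed at most $2w+2$ times.
Each own color of a gate enters the lists of $\Oh(1)$ gates, and a gate has $\Oh(\log R)$ atoms.
Thus each color lies in the lists of $\Oh(w\log^2R)=o(N)$ atoms, and there are $\Oh(Rw\log^2R)=o(NR)$ atoms in total.

The formula of level $i+1$ has $\Oh(p^2\log^2b_i)$ atoms, while the block has $p^2b_i/R\geq p^2\sqrt{b_i}$ pods.
The ratio is $\Oh(\log^2 b_i/\sqrt{b_i})$, and by~\eqref{eq:growth} the sum of these ratios over all $i$ is $o(1)$.
So the levels above the first contribute $o(N)$ atoms altogether. This proves the second assertion.

Now place the atoms of the formula one at a time.
For a new atom, at least $N/3$ pods have a palette containing its list.
Each of its at most $13$ colors lies in $o(N)$ windows and in the lists of $o(N)$ earlier atoms.
Furthermore, only $o(N)$ pods have reached the limit on the number of atoms.
Hence some pod can take the new atom, and we form it from $11$ unused vertices of that pod.
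When all atoms of the graph have been placed, each pod has at least $R-w-13R/200\geq z$ colors left for its reserve.
\end{proof}

\section{Maximal sets in the hierarchy}\label{sec:count}

Throughout this section $T$ is the complement of $S$, and we write $\Phi_B(T)$ for $\Phi_B(T\cap B)$.
We show that the output of a block that is not dead cannot exceed the potential, and that for almost all $S$ it can reach the potential.

\begin{lemma}\label{lem:sound}
Fix an $L$-coloring of $S$ and the values given by Lemma~\ref{lem:read}.
If a block $B$ is not dead, then its output is at most $\Phi_B(T)$.
\end{lemma}
\begin{proof}
We use induction on the level. All gates of the formula of $B$ are alive, so its circuit computes correctly on the values that it reads.

At level $1$, a color shut in a pod $Q$ is not used on $Q$.
As $Q$ is a clique of size $R$ with a palette of size $R$, at most $|Q\cap T|$ colors are shut in it.
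So the output is at most $|B\cap T|$.

At level $i+1$, it suffices to show that each child $B'$ contributes at most $\Phi_{B'}(T)$ to the output.
Suppose that $B'$ is the audited child $j_a$, and let $u\in T_a$.
By $(\ast)$ and Lemma~\ref{lem:read}(c), the vertex at position $u$ in $B'$ can have no color from its palette, so it lies in $T$.
Hence $\Phi(T_a)\leq\Phi_{B'}(T)$.
If $B'$ is neither audited nor dead, then the circuit reads its output correctly, and we use induction.
If $B'$ is not audited but is dead, then the circuit reads some number not exceeding $M_i$, and $M_i\leq\Phi_{B'}(T)$ by the definition of the potential.
\end{proof}

A block of level $1$ is {\em good} for $S$ if it is not dead and $z\leq|Q\cap T|\leq z+w$ for each of its pods $Q$.
A block of higher level is {\em good} if it is not dead and all but at most $10$ of its children are good.
Being good depends only on the part of $S$ inside the block.

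\begin{lemma}\label{lem:probability}
For a uniformly random $S$, a block of level $i$ is dead with probability at most $b_i^{-19}$, and fails to be good with probability at most $b_i^{-10}$.
\end{lemma}
\begin{proof}
An atom is contained in $S$ with probability $2^{-11}$, so a gate of level $i$ fails to be alive with probability at most $b_i^{-20}$.
The formula has at most $b_i$ gates, which gives the first bound.

The condition on a pod says that $|Q\cap T|$ is within $w/2$ of $R/2$.
By Theorem~\ref{thm:mcd}, it fails somewhere in a block of level $1$ with probability at most $6Re^{-q/2}\leq b_1^{-19}$.
This settles level $1$.
A block of level $i+1$ has at most $b_i^4$ children, and they are good independently.
By induction and~\eqref{eq:growth}, the block fails to be good with probability at most
\[
b_{i+1}^{-19}+\left(b_i^4\cdot b_i^{-10}\right)^{11}\leq b_{i+1}^{-19}+b_{i+1}^{-13}\leq b_{i+1}^{-10}.\qedhere
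\]
\end{proof}

Auditing a child causes hits in other children.
The following lemma is stated so that these hits do not accumulate from level to level.

\begin{lemma}\label{lem:complete}
Let $B$ be a block that is good for $S$, and let $F$ be a set of at most $10$ pairs (vertex of $B$, color).
The formulas of $B$ and of the blocks inside it have a common satisfying assignment such that:
\begin{enumerate}[(a)]
\item the output of $B$ is $\Phi_B(T)$;
\item at most $|Q\cap T|$ colors are shut in each pod $Q$ of $B$;
\item in each pod of $B$, at most $10$ pairs belong to $F$ or are hits caused by blockers of these formulas.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the level.
At level $1$, set $y=1$, and for each pod $Q$ turn on $|Q\cap T|-z$ of the blockers of its window.
Exactly $|Q\cap T|$ colors are shut in $Q$, the output is $|B\cap T|=\Phi_B(T)$, and there are no narrow blockers.

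At level $i+1$, audit ten children, including all those that are not good.
Let $T_a$ be the set of positions of $T$ in the child $j_a$.
Let $X$ be the set of children that contain a pair from $F$, so that $|X|\leq 10$.
For each $a$, each $u\in T_a$ and each color $c$ in the palette at $u$, there are $11$ lines through $j_a$ that carry $(u,c)$-blockers, and any two of them meet only in $j_a$.
Choose one that avoids $X\setminus\{j_a\}$, and turn its blocker on.
All other blockers of the formula of $B$ are off. Then $(\ast)$ holds.

A line chosen for $j_a$ causes no hit in $j_a$ itself, since its target there lies in $T$.
Consequently, the children in $X$ receive no hits.
The lines chosen for one audited child have distinct directions, so any other child lies on at most one of them.
Therefore, a child outside $X$ receives at most $10$ hits.
For a child $B'$, let $F_{B'}$ consist of these hits together with the pairs of $F$ in $B'$. In all cases $|F_{B'}|\leq 10$.

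Each child $B'$ that is not audited is good, and we apply the induction hypothesis to $B'$ and $F_{B'}$.
Inside an audited child we turn off all blockers of all its formulas, and let every audit concern arbitrary children and empty sets of positions.
This extends to a satisfying assignment that shuts no color and causes no hit.
Thus (b) and (c) hold.
Every child $B'$ contributes exactly $\Phi_{B'}(T)$ to the output, and $B$ is not dead, so (a) holds as well.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
Let $b=b_1$, and let $n$ be large compared with $q$.
Take disjoint blocks greedily, each time of the largest level that fits into the remaining part of the $n$ vertices, and call them {\em top blocks}.
Together they have $n'$ vertices, where $n-b<n'\leq n$.
By~\eqref{eq:growth}, the number of top blocks of level $i$ is at most $b_i^4$ and also at most $n^{4/5}$.
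There are at most $\log_2 n$ levels.

Add one more formula, the {\em top formula}, which has no blockers and outputs the sum of the outputs of the top blocks.
Give each of its gates $\lceil 20\cdot 2^{11}\ln n\rceil$ atoms.
It needs $\Oh(n^{4/5}\log^3n)$ atoms in total, a vanishing fraction of the number of pods, so it can be placed exactly as in Lemma~\ref{lem:install}.
Then choose the reserves.
Let $\Psi(T)$ be the sum of $\Phi_B(T)$ over the top blocks $B$. This function is strictly increasing in $T$.

Call $S$ {\em typical} if all top blocks are good and all gates of the top formula are alive.
By Lemma~\ref{lem:probability}, and the same calculation for the top formula, a uniformly random $S$ is typical with probability at least $1-\sum_ib_i^{-6}-n^{-19}\geq 3/4$.

We next show that $\Psi(T)$ is concentrated. We have $\Psi(T)=|T|+\sum_iM_iD_i$, where $D_i$ is the number of dead blocks of level $i$, whether top or not.
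Blocks of one level are disjoint, so $D_i$ is a sum of at most $n$ independent indicators, each with mean at most $b_i^{-19}$.
By~\eqref{eq:range} and the triangle inequality, the standard deviation of $\Psi(T)$ is at most
\[
\frac{\sqrt n}{2}+\sum_i b_i^2\sqrt{n\,b_i^{-19}}\leq\sqrt n .
\]
By Chebyshev's inequality, with probability at least $1/2$ the set $S$ is typical and $\Psi(T)$ is within $2\sqrt n$ of its mean.
This range contains at most $5\sqrt n$ integers.
Hence there is an integer $\theta$ such that at least $2^{n'}/(10\sqrt n)$ typical sets $S$ satisfy $\Psi(T)=\theta$.

Finally, we force the output of the top formula to be $\theta$.
For each of its output variables $x$, delete the color $x^{1-a}$ from the lists in the gate of $x$, where $a$ is the corresponding bit of $\theta$.
We claim that with these lists, every typical $S$ with $\Psi(T)=\theta$ is a maximal colorable set.

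Apply Lemma~\ref{lem:complete} with $F=\emptyset$ to all top blocks, and extend the assignment to the top formula, whose output is then $\Psi(T)=\theta$.
By Lemma~\ref{lem:write}, $S$ has a coloring that avoids the deleted colors. So $S$ is colorable.

Suppose that a proper superset $S'$ of $S$, with complement $T'$, is also colorable, and take the values given by Lemma~\ref{lem:read}.
As $S'\supseteq S$, no top block is dead for $S'$, and all gates of the top formula are alive.
So the top formula adds the outputs of the top blocks correctly, and by Lemma~\ref{lem:read}(a) the result is $\theta$.
Lemma~\ref{lem:sound} now gives $\theta\leq\Psi(T')<\Psi(T)=\theta$, a contradiction.
This proves the lemma, and with it Theorem~\ref{thm:many}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHKK}
A.~Bj\"orklund, T.~Husfeldt, P.~Kaski, and M.~Koivisto.
Trimmed Moebius inversion and graphs of bounded degree.
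arXiv:0802.2834, 2008.

\bibitem{Byskov}
J.~M. Byskov.
Enumerating maximal independent sets with applications to graph colouring.
{\em Oper. Res. Lett.} 32:547--556, 2004.

\bibitem{BMS}
J.~M. Byskov, B.~A. Madsen, and B.~Skjernaa.
On the number of maximal bipartite subgraphs of a graph.
{\em J. Graph Theory} 48:127--132, 2005.

\bibitem{FGLS}
F.~V. Fomin, S.~Gaspers, D.~Lokshtanov, and S.~Saurabh.
Exact algorithms via monotone local search.
{\em J. ACM} 66(2), 2019. arXiv:1512.01621.

\bibitem{Gacs}
P.~G\'acs.
Reliable computation with cellular automata.
{\em J. Comput. System Sci.} 32:15--78, 1986.

\bibitem{HPR}
T.~Hartel, L.~Picasarri-Arrieta, and D.~Rautenbach.
On the number of maximal independent sets and maximal induced bipartite subgraphs in $K_4$-free graphs.
arXiv:2512.19356, 2025.

\bibitem{Lawler}
E.~L. Lawler.
A note on the complexity of the chromatic number problem.
{\em Inform. Process. Lett.} 5:66--67, 1976.

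\bibitem{LPS}
D.~Lokshtanov, M.~Pilipczuk, and S.~Saurabh.
Below all subsets for Minimal Connected Dominating Set.
arXiv preprint, November 2016; {\em SIAM J. Discrete Math.} 32, 2018.

\bibitem{McD}
C.~McDiarmid.
On the method of bounded differences.
In {\em Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{MM}
J.~W. Moon and L.~Moser.
On cliques in graphs.
{\em Israel J. Math.} 3:23--28, 1965.

\bibitem{vN}
J.~von Neumann.
Probabilistic logics and the synthesis of reliable organisms from unreliable components.
In {\em Automata Studies}, pages 43--98. Princeton University Press, 1956.

\bibitem{Sperner}
E.~Sperner.
Ein Satz \"uber Untermengen einer endlichen Menge.
{\em Math. Z.} 27:544--548, 1928.

\bibitem{Zamir}
O.~Zamir.
Breaking the $2^n$ barrier for 5-coloring and 6-coloring.
In {\em Proc. ICALP}, 2021.

\end{thebibliography}

\end{document}
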